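\documentclass{article}
\title{Obstructing Reducible Surgeries: Signatures and Homology Cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[margin=1.4in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\smax}{\sigma_{\max}}
\newcommand{\Spinc}{\mathrm{Spin}^c}

\begin{document}
\maketitle

\begin{abstract}
Bodish and DeYeso showed that a reducible surgery of slope $r$ on a hyperbolic, smoothly slice knot in $S^3$ has the form $L(r,1)\#Y$, where $Y$ is a homology sphere with $d(Y)=0$. We weaken the hypothesis and strengthen the conclusion. The same decomposition holds for any knot with vanishing signature function, in any homology sphere, once a lens space summand is present. Without a lens space summand, it is still true that only one prime summand carries homology. For ribbon knots we show that the order of $Y$ in the homology cobordism group divides $r$, and we prove a version for slice knots at each prime. We also bound reducing slopes by the degree of the Alexander polynomial and by the topological slice genus. The main tools are Casson--Gordon invariants and cyclic covers.
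\end{abstract}

\section{Introduction}

Let $K$ be a knot in an oriented integer homology sphere $Z$, and write $Z_{r/s}(K)$ for its $r/s$-Dehn surgery. We call $r/s$ a reducing slope if this manifold contains a $2$-sphere that bounds no ball. Cables provide the standard examples in $S^3$, since
\[
S^3_{pq}(C_{p,q}(J))\cong L(p,q)\# S^3_{q/p}(J).
\]

\begin{conjecture}[Cabling Conjecture \cite{GS}]
A non-trivial knot in $S^3$ with a reducing slope is a cable, and the slope is that of the cabling annulus.
\end{conjecture}

By work of Gabai \cite{Gab} and Gordon--Luecke \cite{GL87,GL89}, a reducing slope of a non-trivial knot in $S^3$ is an integer $r$ with $|r|\geq 2$, and the surgery has a lens space summand. The conjecture holds for satellites \cite{Sch} and for surgeries that are sums of lens spaces \cite{Gre}. For a knot that is not a cable, $|r|\leq 2g(K)-1$ \cite{MS}. Heegaard Floer homology gives further restrictions \cite{HLZ}, and Meier used $d$-invariants to exclude three summands for slice knots \cite{Mei}. The closest earlier result to ours is the following.

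\begin{theorem}[Bodish--DeYeso {\cite[Theorem 1.3]{BD}}]\label{thm:BD}
Let $K\subset S^3$ be hyperbolic and smoothly slice. If $r$ is a reducing slope and $S^3_r(K)\cong L(p,a)\#Y$, then $Y$ is a homology sphere, $a=1$, and $d(Y)=0$.
\end{theorem}

We improve this theorem in two directions. First, the description of the summands depends neither on smooth sliceness nor on the ambient manifold. Let $\sigma_K$ be the Levine--Tristram signature function and $\Delta_K$ the symmetrized Alexander polynomial, and put
\[
\smax(K)=\max\{\,|\sigma_K(\omega)| : \omega\in S^1\setminus\{1\},\ \Delta_K(\omega)\neq 0\,\}.
\]
This number vanishes if $K$ is algebraically slice, and more generally if $K$ has finite order in the algebraic concordance group. In particular it vanishes for topologically slice knots, about which the $d$-invariant argument gives no such conclusion.

\begin{theorem}\label{thm:main}
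Let $K$ be a knot in a homology sphere $Z$ with $\smax(K)=0$, and let $r\geq 2$ be an integer. Suppose $Z_r(K)\cong N\#Y$ with $H_1(N)\neq 0$.
\begin{enumerate}
\item The summand $Y$ is a homology sphere.
\item If $N$ is a lens space, then $N\cong L(r,1)$ and $\Delta_K(t)\equiv 1 \pmod{t^r-1}$.
\end{enumerate}
\end{theorem}

Second, for smoothly slice knots the equation $d(Y)=0$ comes from a statement about $Y$ in the homology cobordism group $\Theta^3_\Z$. Write $mY$ for the connected sum of $m$ copies of $Y$.

\begin{theorem}\label{thm:torsion}
Let $K\subset S^3$ be smoothly slice, let $r\geq 2$, and suppose $S^3_r(K)\cong L(r,1)\#Y$.
\begin{enumerate}
\item For every prime $\ell$, the manifold $mY$ bounds a smooth $\F_\ell$-homology ball, where $m$ is the largest power of $\ell$ dividing $r$.
\item If $K$ is ribbon, then $rY$ bounds a smooth integer homology ball.
\end{enumerate}
\end{theorem}

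For a ribbon knot, then, every homomorphism from $\Theta^3_\Z$ to a torsion-free group vanishes on $Y$. Moreover, either $Y$ bounds a homology ball or $\Theta^3_\Z$ has non-trivial $r$-torsion. Part (1) with $\ell=2$ gives $d(Y)=0$, so Theorems \ref{thm:main} and \ref{thm:torsion} together contain Theorem \ref{thm:BD}. For primes $\ell\nmid r$, part (1) also follows from \cite[Corollary 1.5]{BD}.

Bodish and DeYeso combine their theorem with \cite[Proposition 1.4]{GS} to obtain $r\leq g(K)$ for fibered hyperbolic slice knots. Theorem \ref{thm:main} gives a bound that needs no fibration. Here $\deg\Delta_K$ denotes the largest exponent in $\Delta_K$.

\begin{corollary}\label{cor:degree}
Let $K\subset Z$ be algebraically slice with $\Delta_K\neq 1$. If $r\geq 2$ is an integer and $Z_r(K)$ has a lens space summand, then
\[
r\leq \deg\Delta_K\leq g(K).
\]
\end{corollary}

In $S^3$ this applies to every reducing slope. Equality holds for the $(r,1)$-cable of the stevedore knot, for every $r\geq2$. We also get a finite test that verifies the Cabling Conjecture for many slice knots.

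\begin{corollary}\label{cor:test}
Let $K\subset S^3$ be algebraically slice with $\Delta_K\neq 1$. Suppose there is no prime $\ell\leq\deg\Delta_K$ for which the $\ell$-fold cyclic branched cover of $K$ is a homology sphere. Then $K$ has no reducible surgery.
\end{corollary}

The first part of Theorem \ref{thm:main} is a special case of a bound that holds for all knots.

\begin{theorem}\label{thm:genus}
Suppose $Z_r(K)\cong N\#Y$, where $r$ is a positive integer and both $H_1(N)$ and $H_1(Y)$ are non-zero. Then
\[
r\leq \tfrac92\,\smax(K)+3 .
\]
In particular, if $Z=S^3$, the topological slice genus satisfies $g_4^{\mathrm{top}}(K)\geq (r-3)/9$.
\end{theorem}

This is a locally flat counterpart of the smooth bound in \cite[Corollary 1.6]{BD}. Torus knots show that linear growth in $r$ is the best possible, although we make no claim about the constant.

Outside $S^3$, reducing slopes need not be integers. For smoothly slice knots we can treat all of them.

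\begin{theorem}\label{thm:rational}
Suppose $K\subset Z$ bounds a smooth disk in a smooth homology ball with boundary $Z$, and let $r/s\neq 0$. Then at most one prime summand of $Z_{r/s}(K)$ has non-zero first homology.
\end{theorem}

\noindent\textbf{Remark}: The statement one would most like is that a hyperbolic slice knot in $S^3$ has no reducible surgery at all. We do not prove this. Proposition \ref{prop:examples} shows that it fails for slice knots in other homology spheres, at every slope $r/s$ with $r\geq 2$, so a proof must use a property of $S^3$ that our arguments do not. We also do not know whether Theorem \ref{thm:rational} holds for locally flat disks when the slope is not an integer.

Our method follows the plan of \cite{BD}, which plays an invariant that is additive under connected sum against its surgery formula. We use the invariants of Casson and Gordon \cite{CG78} in place of $d$-invariants. Their use to distinguish lens spaces goes back to Atiyah--Bott \cite{AB}; see also \cite{GiL}, and see \cite{AGL} for applications to surgeries. The difficulty is that the relevant characters do not have prime power order. They correspond to roots of $\Delta_K$, where even a slice knot can have non-zero signature \cite{CL}. We control this error by showing that the nullity at those roots is exactly one.

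\section*{Organization}
Section \ref{sec:background} collects the invariants we need. Section \ref{sec:alg} proves Theorems \ref{thm:main} and \ref{thm:genus} and the two corollaries, and Section \ref{sec:smooth} treats smoothly slice knots. Manifolds are compact and oriented, and homeomorphisms preserve orientation. We set $L(r,s)=S^3_{r/s}(U)$, where $U$ is the unknot, and a lens space has order at least $2$. Negative slopes are handled by reversing the orientation of $Z$. Homology has integer coefficients unless others are shown.

\section{Background}\label{sec:background}

\subsection{Signatures of Knots}

Let $A$ be a $2g\times 2g$ Seifert matrix for $K\subset Z$, so that $\Delta_K(t)=t^{-g}\det(tA-A^T)$ and $\Delta_K(1)=1$. For $\omega\in S^1\setminus\{1\}$, let $\sigma_K(\omega)$ and $\eta_K(\omega)$ be the signature and nullity of the Hermitian matrix
\[
H(\omega)=(1-\omega)A+(1-\bar\omega)A^T .
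\]
Signs are chosen so that the right-handed trefoil has $\sigma(-1)=-2$. Since $H(\omega)=(1-\omega)(A-\bar\omega A^T)$, we have
\begin{equation}\label{eq:det}
\det H(\omega)=(-1)^g\,|1-\omega|^{2g}\,\Delta_K(\omega).
\end{equation}
Thus $\eta_K(\omega)=0$ exactly when $\Delta_K(\omega)\neq 0$. This is always the case when $\omega$ has prime order $\ell$, because the $\ell$th cyclotomic polynomial takes the value $\ell$ at $1$ and so cannot divide $\Delta_K$.

The non-zero eigenvalues of $H(\omega)$ keep their signs under a small change of $\omega$. Moving $\omega$ off the roots of $\Delta_K$ therefore gives
\begin{equation}\label{eq:jump}
|\sigma_K(\omega)|\leq \smax(K)+\eta_K(\omega)
\qquad\text{for all }\omega\in S^1\setminus\{1\}.
\end{equation}

The knot is \emph{algebraically slice} if the Seifert form vanishes on a summand of rank $g$. In that case $\smax(K)=0$, and the Fox--Milnor condition holds: $\Delta_K(t)=f(t)f(t^{-1})$ for some $f\in\Z[t]$. For every knot in $S^3$ we have $\smax(K)\leq 2g_4^{\mathrm{top}}(K)$; see \cite{Pow} for this locally flat form of the Murasugi--Tristram inequality.

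\subsection{Casson--Gordon Invariants}

Let $M$ be a closed $3$-manifold and $\chi\colon H_1(M)\to S^1$ a character with finite image. For some $k\geq1$, the disjoint union of $k$ copies of $(M,\chi)$ bounds a $4$-manifold $W$ with a character $\psi$. The number
\[
\rho(M,\chi)=\tfrac1k\left(\sign_\psi W-\sign W\right)
\]
depends only on $(M,\chi)$ \cite{APS,CG78}. Here $\sign_\psi$ is the signature with coefficients twisted by $\psi$. The invariant is zero for the trivial character. Taking boundary connected sums shows that
\begin{equation}\label{eq:add}
\rho(N\#Y,\chi)=\rho(N,\chi|_N)+\rho(Y,\chi|_Y).
\end{equation}

Now let $M=Z_r(K)$ with $r\geq2$, so that $H_1(M)\cong\Z/r$ is generated by the meridian $\mu$. For $\omega^r=1$, let $\chi_\omega$ be the character with $\chi_\omega(\mu)=\omega$.

\begin{lemma}[Casson--Gordon]\label{lem:surgery}
If $\omega=e^{2\pi i\theta}$ with $0<\theta<1$ and $\omega^r=1$, then
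\[
\rho(Z_r(K),\chi_\omega)=\sigma_K(\omega)-1+2r\theta(1-\theta).
\]
\end{lemma}

\begin{proof}
For $Z=S^3$ this is \cite[Lemma 3.1]{CG78}, where the opposite sign is used for $\rho$. We recall the argument to see that it applies to any $Z$.

Choose a simply connected $4$-manifold $X$ with boundary $Z$, and attach an $r$-framed $2$-handle along $K$ to get $X'$. Push a Seifert surface into a collar of $Z$ and cap it with the core of the handle. This gives a closed surface $F$ with $F\cdot F=r$. The $r$-fold cyclic cover of $Z_r(K)$ extends to a cover of $X'$ branched along $F$. Let $\varepsilon_\omega$ be the signature of the $\omega$-eigenspace of that cover. The $G$-signature theorem gives \cite[Section 2]{CG78}
\[
\rho(Z_r(K),\chi_\omega)=\varepsilon_\omega-\sign X'+2(F\cdot F)\,\theta(1-\theta).
\]

We have $\sign X'=\sign X+1$. Over the part of $X$ outside the collar the cover is trivial, and it contributes $\sign X$ to $\varepsilon_\omega$. The cover of the collar contributes $\sigma_K(\omega)$, by the usual computation from the Seifert form \cite{Vir}, which uses only that $Z$ is a homology sphere. The $2$-handle contributes only to the invariant eigenspace. Hence $\varepsilon_\omega=\sign X+\sigma_K(\omega)$, and the formula follows.
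\end{proof}

For lens spaces we use the formula of \cite[Proposition 2.12]{APS}. There is a generator $\gamma$ of $H_1(L(r,a))$ such that, for every character $\chi$,
\begin{equation}\label{eq:lens}
\rho(L(r,a),\chi)=\frac1r\sum_{k=1}^{r-1}\cot\frac{\pi k}{r}\,\cot\frac{\pi ka}{r}\,\bigl(1-\chi(k\gamma)\bigr).
\end{equation}
When $a=1$, the class $\gamma$ is, up to sign, the meridian of the unknot in $S^3_r(U)$.

\subsection{Twisted Homology and Torsion}

For a character $\chi$ of $M$, put $h(M,\chi)=\dim H_1(M;\C_\chi)$. If $H_*(M;\C_\chi)=0$, let $\tau(M,\chi)$ be the absolute value of the Reidemeister torsion, which is a topological invariant \cite{Tur}.

\begin{lemma}\label{lem:twisted}
Let $\omega^r=1$ and $\omega\neq1$. Then $h(Z_r(K),\chi_\omega)=\eta_K(\omega)$. If this number is zero, then
\[
\tau(Z_r(K),\chi_\omega)=|\Delta_K(\omega)|\cdot|\omega-1|^{-2}.
\]
\end{lemma}

\begin{proof}
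Let $E$ be the exterior of $K$. The group $H_1(E;\C_{\chi_\omega})$ is presented by $\omega A-A^T$, so it has dimension $\eta_K(\omega)$. When it vanishes, $E$ is acyclic with torsion $|\Delta_K(\omega)|/|\omega-1|$ \cite{Mil}.

The core of the filling solid torus is homologous to $\pm\mu$. So that solid torus and its boundary are acyclic, with torsions $|\omega-1|^{-1}$ and $1$. Both claims follow from the Mayer--Vietoris sequence and the multiplicativity of torsion.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $N$ and $Y$ be rational homology spheres, and let $\chi$ be a character of $N\#Y$ that is non-trivial on $N$.
\begin{enumerate}
\item If $\chi|_Y$ is trivial, then $h(N\#Y,\chi)=h(N,\chi|_N)$.
\item If $\chi|_Y$ is non-trivial, then $h(N\#Y,\chi)=h(N,\chi|_N)+h(Y,\chi|_Y)+1$.
\item If $Y$ is a homology sphere and $N$ is a lens space, then $N\#Y$ is acyclic for $\chi$, and $\tau(N\#Y,\chi)=\tau(N,\chi|_N)$.
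\end{enumerate}
\end{lemma}

\begin{proof}
Removing a ball does not change $H_0$ or $H_1$. With twisted coefficients we therefore have an exact sequence
\[
0\to H_1(N)\oplus H_1(Y)\to H_1(N\#Y)\to H_0(S^2)\to H_0(N)\oplus H_0(Y).
\]
In case (1) the last map is injective and $H_1(Y;\C)=0$. In case (2) the last group is zero.

In case (3), the punctured $Y$ carries the trivial coefficient system, and its cellular chain complex has the integer homology of a point. It thus has the same homology and torsion as a ball, and replacing it by a ball changes neither invariant. Finally, a lens space is acyclic for every non-trivial character.
\end{proof}

\section{Reducible Surgeries on Algebraically Slice Knots}\label{sec:alg}

\subsection{The Signatures of Reducible Surgeries}

Both Theorem \ref{thm:main} and Theorem \ref{thm:genus} rest on the following pair of identities, which hold for every knot.

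\begin{theorem}\label{thm:identity}
Suppose $Z_r(K)\cong N\#Y$ with $r>0$, $|H_1(N)|=p>1$ and $|H_1(Y)|=q>1$. Let $\theta_1\in\frac1p\Z$ and $\theta_2\in\frac1q\Z$ be positive with $\theta_1+\theta_2<1$, and put $\omega_j=e^{2\pi i\theta_j}$. Then
\begin{align}
\sigma_K(\omega_1\omega_2)-\sigma_K(\omega_1)-\sigma_K(\omega_2)&=4r\theta_1\theta_2-1,\label{eq:sig}\\
\eta_K(\omega_1\omega_2)-\eta_K(\omega_1)-\eta_K(\omega_2)&=1.\label{eq:null}
\end{align}
\end{theorem}

\begin{proof}
Write $M=Z_r(K)$. Since $H_1(M)=H_1(N)\oplus H_1(Y)$ is cyclic, $p$ and $q$ are coprime and $r=pq$. The character $\chi_{\omega_1}$ has order dividing $p$, so it is trivial on $Y$ and non-trivial on $N$. In the same way $\chi_{\omega_2}$ is trivial on $N$ and non-trivial on $Y$. Their product $\chi_{\omega_1\omega_2}$ agrees with $\chi_{\omega_1}$ on $N$ and with $\chi_{\omega_2}$ on $Y$.

By Equation \eqref{eq:add},
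\[
\rho(M,\chi_{\omega_1\omega_2})-\rho(M,\chi_{\omega_1})-\rho(M,\chi_{\omega_2})=0 .
\]
Apply Lemma \ref{lem:surgery} to each term, with $\theta=\theta_1+\theta_2$ in the first. The constant terms add up to $1$. The quadratic terms add up to
\[
2r\bigl[(\theta_1+\theta_2)(1-\theta_1-\theta_2)-\theta_1(1-\theta_1)-\theta_2(1-\theta_2)\bigr]=-4r\theta_1\theta_2 .
\]
This proves Equation \eqref{eq:sig}.

Parts (1) and (2) of Lemma \ref{lem:sum} give
\[
h(M,\chi_{\omega_1\omega_2})=h(M,\chi_{\omega_1})+h(M,\chi_{\omega_2})+1.
\]
By Lemma \ref{lem:twisted}, this is Equation \eqref{eq:null}.
\end{proof}

For example, take $6$-surgery on the right-handed trefoil with $\theta_1=\frac12$ and $\theta_2=\frac13$. The three signatures are $-1,-2,-2$, and both sides of Equation \eqref{eq:sig} equal $3$.

\begin{proof}[Proof of Theorem \ref{thm:genus}]
Choose a prime $\ell_1$ dividing $|H_1(N)|$ and a prime $\ell_2$ dividing $|H_1(Y)|$. They are distinct, and after exchanging the summands we may assume $\ell_1<\ell_2$. Set
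\[
(\theta_1,\theta_2)=
\begin{cases}
\bigl(\frac12,\ \frac{\ell_2-1}{2\ell_2}\bigr) & \text{if }\ell_1=2,\\[3pt]
\bigl(\frac13,\ \frac{\ell_2+1}{2\ell_2}\bigr) & \text{if }\ell_1=3,\\[3pt]
\bigl(\frac{\ell_1-1}{2\ell_1},\ \frac{\ell_2-1}{2\ell_2}\bigr) & \text{if }\ell_1\geq5.
\end{cases}
\]
In each case $\theta_j\in\frac1{\ell_j}\Z$ and $\theta_1+\theta_2<1$. Also $\theta_1\theta_2\geq\frac16$: in the three cases the product is at least $\frac12\cdot\frac13$, $\frac13\cdot\frac12$ and $\frac25\cdot\frac37$.

The numbers $\omega_1$ and $\omega_2$ have prime order, so $\eta_K(\omega_1)=\eta_K(\omega_2)=0$. Equation \eqref{eq:null} then gives $\eta_K(\omega_1\omega_2)=1$. Bounding each term of Equation \eqref{eq:sig} by the inequality \eqref{eq:jump}, we find
\[
\tfrac23r-1\leq 4r\theta_1\theta_2-1\leq 3\smax(K)+1 .
\]
This rearranges to $r\leq\frac92\smax(K)+3$. The last assertion follows from $\smax(K)\leq 2g_4^{\mathrm{top}}(K)$.
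\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $H_1(Y)\neq0$, then $r$ is a product of two coprime integers greater than $1$, so $r\geq6$. But Theorem \ref{thm:genus} gives $r\leq3$. This proves (1).

Now suppose that $N$ is a lens space. By (1) we have $N\cong L(r,a)$ for some $a$, and we identify $H_1(Z_r(K))$ with $H_1(N)$. Let $\omega\neq1$ be an $r$th root of unity. Lemmas \ref{lem:twisted} and \ref{lem:sum} show that $\eta_K(\omega)=0$. So $\Delta_K(\omega)\neq0$, and hence $\sigma_K(\omega)=0$.

Apply Lemma \ref{lem:surgery} to $K$ and to the unknot, and use Equation \eqref{eq:add}. We get $\rho(N,\chi_\omega)=\rho(S^3_r(U),\chi_\omega)$. By Equation \eqref{eq:lens}, this says that
\[
\sum_{k=1}^{r-1}\cot\frac{\pi k}{r}\cot\frac{\pi ka}{r}\,\bigl(1-\chi(k\gamma)\bigr)
=\sum_{k=1}^{r-1}\cot^2\frac{\pi k}{r}\,\bigl(1-\chi(k\mu)\bigr)
\]
for every character $\chi$ of $H_1(N)$. As $x$ ranges over $H_1(N)$, the functions $\chi\mapsto\chi(x)$ are linearly independent. Write $\mu=u\gamma$ and compare the coefficients of $\chi(\mu)$:
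\[
\cot\frac{\pi u}{r}\,\cot\frac{\pi ua}{r}=\cot^2\frac{\pi}{r}.
\]

Suppose $r\geq3$. For $k\not\equiv0 \pmod r$ we have $|\cot(\pi k/r)|\leq\cot(\pi/r)$, with equality only when $k\equiv\pm1$, and $\cot(\pi/r)$ is positive. Therefore $u\equiv ua\equiv\pm1\pmod r$. It follows that $a\equiv1$ and $\mu=\pm\gamma$. When $r=2$ these two conclusions are automatic.

It remains to compute $\Delta_K(\omega)$. Since $N\cong L(r,1)$ and $\chi_\omega(\gamma)=\omega^{\pm1}$, Lemma \ref{lem:twisted} for the unknot gives $\tau(N,\chi_\omega)=|\omega-1|^{-2}$. By Lemma \ref{lem:sum}(3), this is also the torsion of $Z_r(K)$. Lemma \ref{lem:twisted} for $K$ now yields $|\Delta_K(\omega)|=1$.

The matrix $H(\omega)$ is non-singular with signature zero, so it has exactly $g$ negative eigenvalues. By Equation \eqref{eq:det}, $\Delta_K(\omega)$ is positive, and so it equals $1$. We also have $\Delta_K(1)=1$. Thus $\Delta_K-1$ vanishes at all $r$th roots of unity, and is divisible by $t^r-1$.
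\end{proof}

\subsection{Bounds on Reducing Slopes}

\begin{proof}[Proof of Corollary \ref{cor:degree}]
Write $\Delta_K(t)=f(t)f(t^{-1})$, where $f=\sum_{i=0}^{n}c_it^i\in\Z[t]$ and $c_0c_n\neq0$. Then $n=\deg\Delta_K$, and $n\geq1$ because $\Delta_K\neq 1$. By Theorem \ref{thm:main}, $|f(\omega)|^2=\Delta_K(\omega)=1$ whenever $\omega^r=1$.

If $r>n$, orthogonality of characters gives
\[
1=\frac1r\sum_{\omega^r=1}|f(\omega)|^2=\sum_{i=0}^nc_i^2\geq c_0^2+c_n^2\geq2,
\]
which is absurd. Hence $r\leq n$. The inequality $n\leq g(K)$ follows from the Seifert matrix formula for $\Delta_K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:test}]
Suppose that $K$ has a reducing slope. After mirroring, it is an integer $r\geq2$, and $S^3_r(K)$ has a lens space summand \cite{Gab,GL87,GL89}. Let $\ell$ be a prime factor of $r$. Corollary \ref{cor:degree} gives $\ell\leq\deg\Delta_K$.

By Fox's formula, the first homology of the $\ell$-fold cyclic branched cover has order $\prod_{\omega^\ell=1}|\Delta_K(\omega)|$. Theorem \ref{thm:main} shows that this product is $1$, contrary to the hypothesis.
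\end{proof}

\section{Reducible Surgeries on Smoothly Slice Knots}\label{sec:smooth}

We use the following standard construction. Suppose $K\subset Z$ bounds a smooth disk $D$ in a homology ball $B$. Removing a small ball centered on $D$ leaves a concordance from $U\subset S^3$ to $K$. Remove a neighborhood of this concordance, and glue in $S^1\times D^2\times I$ with slope $r/s$. The result is a smooth homology cobordism $W$ from $L(r,s)$ to $Z_{r/s}(K)$.

\subsection{The Homology Sphere Summand}

The idea is to pass to a cyclic cover of $W$, which unwinds the lens space and multiplies $Y$. The argument for covers of prime power order is the one introduced in \cite{CG86}.

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
Put $L=L(r,1)$ and $M=S^3_r(K)\cong L\#Y$. Since $H_1(M)$ has order $r$, the summand $Y$ is a homology sphere. Let $W$ be the cobordism from $L$ to $M$ constructed above, so $H_1(W)\cong\Z/r$.

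For $m$ dividing $r$, let $W_m$ be the connected $m$-fold cyclic cover of $W$. It restricts to the connected $m$-fold cyclic cover of each end. The cover of $L$ is $L'=L(r/m,1)$. The cover is trivial over the punctured copy of $Y$, because $H_1(Y)=0$. Hence $W_m$ is a cobordism from $L'$ to $L'\#mY$.

(1) Let $m$ be the largest power of $\ell$ dividing $r$. The cellular chain complex $C=C_*(W_m,L';\F_\ell)$ is free over
\[
\F_\ell[\Z/m]\cong\F_\ell[t]/(t-1)^m .
\]
It has a finite filtration by the subcomplexes $(t-1)^iC$. Each successive quotient is isomorphic to $C_*(W,L;\F_\ell)$, which is acyclic. So $C$ is acyclic, and by duality $W_m$ is an $\F_\ell$-homology cobordism.

The order of $H_1(L')$ is prime to $\ell$, so $L'$ is an $\F_\ell$-homology sphere. In the group of such manifolds modulo smooth $\F_\ell$-homology cobordism, we have $[L']=[L']+m[Y]$. Thus $m[Y]=0$.

(2) Take $D$ to be a ribbon disk. Then $\pi_1(S^3\setminus K)\to\pi_1(B^4\setminus D)$ is onto \cite[Lemma 3.1]{Gor}. The groups $\pi_1(M)$ and $\pi_1(W)$ are the quotients of these two groups by the surgery curve. So $\pi_1(M)\to\pi_1(W)$ is onto, and it remains onto after restricting to the kernels of the maps to $\Z/r$.

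Now take $m=r$, so that $L'=S^3$, and cap this end of $W_r$ with a $4$-ball. We obtain a smooth manifold $V$ with $\partial V=rY$ such that $\pi_1(\partial V)\to\pi_1(V)$ is onto. Since $rY$ is a homology sphere, $H_1(V)=0$, and therefore $H_1(V,\partial V)=0$.

By duality and universal coefficients, $H_3(V)\cong H^1(V,\partial V)=0$. The torsion of $H_2(V)$ is that of $H^3(V)\cong H_1(V,\partial V)$, so $H_2(V)$ is free. Finally, $W$ has Euler characteristic $0$, so $V$ has Euler characteristic $1$. This forces $H_2(V)=0$, and $V$ is a homology ball.
\end{proof}

\subsection{Non-integral Slopes and Examples}

The $d$-invariants are additive under connected sum and invariant under smooth homology cobordism \cite{OS}. There is an affine identification of $\Spinc(L(r,s))$ with $\Z/r$ under which
\begin{equation}\label{eq:LL}
d(L(r,s),i)-d(L(r,s),i+s)=\frac{r-1-2i}{r}\qquad(0\leq i<r);
\end{equation}
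see \cite[Section 5]{LL} and \cite[Section 2.2]{BD}. Doig and Wehrli \cite{DW} use this relation to classify lens spaces up to smooth homology cobordism. We use it to show that a lens space is not homology cobordant to a sum in which two summands carry homology.

\begin{proof}[Proof of Theorem \ref{thm:rational}]
We may assume $r,s>0$. Suppose that $Z_{r/s}(K)\cong N\#Y$ with $H_1(N)$ and $H_1(Y)$ both non-zero. Let $\zeta=e^{2\pi i/r}$ and
\[
S=\sum_{j=0}^{r-1}d(L(r,s),j)\,\zeta^j .
\]
Multiply Equation \eqref{eq:LL} with index $j$ by $\zeta^j$, and sum over $j$. This gives
\[
(1-\zeta^{-s})S=-\frac2r\sum_{j=0}^{r-1}j\zeta^j=\frac{2}{1-\zeta}.
\]
In particular $S\neq0$.

On the other hand, $W$ gives an affine bijection from $\Spinc(L(r,s))$ to $\Spinc(N)\times\Spinc(Y)$ that preserves $d$. Choose base points, and write the elements of the product as pairs $(x,y)\in H^2(N)\oplus H^2(Y)$. Up to a root of unity, $S$ equals
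\[
\sum_{x,y}\bigl(d(N,x)+d(Y,y)\bigr)\chi(x)\chi(y)
\]
for a faithful character $\chi$ of $H^2(N)\oplus H^2(Y)$. Both factors are non-zero, so $\sum_x\chi(x)=\sum_y\chi(y)=0$. Hence $S=0$, a contradiction.
\end{proof}

We close with the examples promised in the introduction. They come from a theorem of Myers \cite[Theorem 1.1]{Mye}, which implies that every knot in a closed orientable $3$-manifold $M$ is smoothly concordant in $M\times I$ to a knot with hyperbolic exterior.

\begin{proposition}\label{prop:examples}
Let $r\geq2$, let $s$ be prime to $r$, and let $Y$ be a homology sphere that bounds a smooth homology ball. Then there is a hyperbolic knot $K$ in a homology sphere $Z$ such that $K$ bounds a smooth disk in a smooth homology ball and
\[
Z_{r/s}(K)\cong L(r,s)\#Y .
\]
\end{proposition}

\begin{proof}
Let $U\subset Y$ be an unknot, put $M=Y_{r/s}(U)\cong L(r,s)\#Y$, and let $J\subset M$ be the dual knot. Choose a concordance in $M\times I$ from $J$ to a knot $J'$ with hyperbolic exterior. By Mayer--Vietoris, the exterior $X$ of the concordance is a homology cobordism between the exteriors of $J$ and $J'$, with side boundary $T^2\times I$.

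Glue $S^1\times D^2\times I$ to this side boundary so as to restore $Y$ at the first end. We get a homology cobordism from $Y$ to a homology sphere $Z$. It contains a concordance from $U$ to a knot $K\subset Z$ whose exterior is that of $J'$. The product $T^2\times I$ matches the meridians of $U$ and $K$. It also matches their longitudes, because $X$ is a homology cobordism. Hence $Z_{r/s}(K)\cong M$.

Capping off $Y$ with a homology ball, and $U$ with a disk, shows that $K$ is slice.
\end{proof}

Taking $Y\neq S^3$ gives reducible surgeries on hyperbolic slice knots. In the generality of Theorems \ref{thm:main} and \ref{thm:rational}, therefore, the decompositions that they allow do occur, at every slope $r/s$ with $r\geq2$.

\end{document}
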